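\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\pn}{pn}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Decomposing a Graph with a Nearly Universal Vertex\\ into $\lceil n/2\rceil$ Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai conjectured that the edges of every connected graph of order~$n$ can be partitioned into at most $\lceil n/2\rceil$ paths. We prove this for every graph of maximum degree at least $n-2$. This class contains the odd semi-cliques, which are the only connected graphs known to need more than $\lfloor n/2\rfloor$ paths. For these graphs we replace the upper bound $(4n+6)/7$ of Chu, Fan, and Zhou by the exact value $(n+1)/2$. The proof is short, and rests on a new criterion for adding an edge to a path decomposition.
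\end{abstract}

A \emph{path decomposition} of a graph $G$ is a family of paths whose edge sets partition $E(G)$, and the \emph{path number} $\pn(G)$ is the least size of such a family. How large can $\pn(G)$ be when $G$ has $n$ vertices?

This question lies behind several linear bounds for paths and cycles. Dean and Kouider~\cite{DK} proved that $\pn(G)\le 2n/3$. Bonamy, Botler, Dross, Naia, and Skokan~\cite{BBDNS} used that theorem to separate the edges of any graph with $19n$ paths, a bound since lowered to $7.75n$~\cite{CNY}. The Erd\H{o}s--Gallai conjecture on decompositions into $O(n)$ cycles and edges, to which they point in closing, was recently settled in~\cite{OAI}. The orders of magnitude in these problems are therefore known, while the sharp bounds are not. For path decompositions, the expected answer dates from the 1960s.

\begin{conjecture}[Gallai, see~\cite{Lovasz}]\label{conj:gallai}
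Every connected graph $G$ on $n$ vertices satisfies $\pn(G)\le\lceil n/2\rceil$.
\end{conjecture}

Call a vertex \emph{even} or \emph{odd} according to the parity of its degree. Lov\'asz~\cite{Lovasz} proved Conjecture~\ref{conj:gallai} for graphs with at most one even vertex. Pyber~\cite{Pyber}, Fan~\cite{Fan05}, and Botler and Sambinelli~\cite{BS} extended this to graphs whose even vertices induce certain sparse subgraphs. The conjecture also holds for graphs of maximum degree at most five~\cite{BP}, for planar graphs~\cite{BBB}, and for $K_5$-minor-free graphs~\cite{ZLH}. For graphs of linear minimum degree, Gir\~ao, Granet, K\"uhn, and Osthus~\cite{GGKO} obtained the bound $n/2+o(n)$.

The graphs responsible for the ceiling in Conjecture~\ref{conj:gallai} are nearly complete. An \emph{odd semi-clique} is a graph obtained from $K_{2k+1}$ by deleting at most $k-1$ edges. It has more than $2k^2$ edges, so $k$ paths cannot cover it. Bonamy and Perrett~\cite{BP} asked whether every other connected graph has path number at most $\lfloor n/2\rfloor$. As far as we know, Conjecture~\ref{conj:gallai} was open even for odd semi-cliques, the best upper bound being $(4n+6)/7$, due to Chu, Fan, and Zhou~\cite{CFZ}. We prove the conjecture whenever a single vertex has nearly full degree, with no assumption on the rest of the graph.

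\begin{theorem}\label{thm:main}
Every graph $G$ on $n$ vertices with maximum degree at least $n-2$ satisfies $\pn(G)\le\lceil n/2\rceil$.
\end{theorem}

In particular, Conjecture~\ref{conj:gallai} holds for every graph with more than $n(n-3)/2$ edges. If $n$ is even and some vertex is \emph{universal}, that is, has degree $n-1$, then Theorem~\ref{thm:main} gives $\pn(G)=n/2$, since a path uses at most two edges at that vertex. The edges missing from an odd semi-clique meet at most $2k-2$ vertices, so such a graph also has a universal vertex. This yields the following.

\begin{corollary}\label{cor:semi}
Every odd semi-clique on $n$ vertices has path number $(n+1)/2$. Consequently, a positive answer to the question of Bonamy and Perrett implies Conjecture~\ref{conj:gallai}.
\end{corollary}

The argument needs domination only around the even vertices. We write $N(v)$ for the neighborhood of $v$, and $N[v]$ for $N(v)\cup\{v\}$.

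\begin{theorem}\label{thm:local}
Let $v$ be a vertex of a graph $G$ on $n$ vertices, and let $b\ge0$ be an integer. Suppose that every even vertex other than $v$ is adjacent to $v$ and has at most $b$ neighbors outside $N[v]$. Then $\pn(G)\le\lceil (n+b)/2\rceil$.
\end{theorem}

Our starting point is the rotation argument of Lov\'asz~\cite{Lovasz}, in the quantitative form developed by Fan~\cite{Fan05}. It adds an edge to a decomposition by moving the ends of paths, and it can get stuck at vertices where no path ends. In a graph with many even vertices, an economical decomposition has many such vertices. The new step is to close every path into a cycle through an auxiliary vertex, and then to reopen these cycles at $v$. Now a path ends at every neighbor of $v$, whatever its degree, and the rotations can resume. The effect is to exchange edges between two vertices of the graph. Exchanges of a similar kind were used by Fan~\cite{Fan02} for path covers and by Bryant~\cite{Bryant} for packings of complete graphs.

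These results fall short of the full conjecture. The first obstacle to going further is the dependence on $b$ in Theorem~\ref{thm:local}.

\begin{problem}\label{prob:b}
Does Conjecture~\ref{conj:gallai} hold for every connected graph with a vertex $v$ such that $N[v]$ contains all even vertices?
\end{problem}

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:local}}

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. We allow a path decomposition to contain one-vertex paths, possibly repeated. They count towards its size, and can be discarded at the end. Every path has two \emph{ends}, and the two ends of a one-vertex path lie at the same vertex. For a path decomposition $\cP$, let $\cP(y)$ be the number of ends at the vertex $y$. Then
\[
  \sum_y \cP(y)=2|\cP| \qquad\text{and}\qquad \cP(y)\equiv d(y)\pmod 2 .
\]

Let $\cP$ be a path decomposition of a multigraph $M$, let $a$ and $w$ be distinct vertices, and let $M+aw$ be obtained by adding a new edge between them. We say that $\cP$ \emph{extends from $a$ to $w$} if $M+aw$ has a path decomposition $\cP'$ with
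\[
  \cP'(a)=\cP(a)-1,\qquad \cP'(w)=\cP(w)+1,\qquad \cP'(y)=\cP(y)\ \text{ for } y\notin\{a,w\}.
\]
Such a decomposition has the same size as $\cP$.

\medskip
\noindent\textbf{Lov\'asz's rotations.}
The first lemma is the construction of~\cite{Lovasz} together with the counting used in~\cite{Fan05}. We include a proof because we need it for multigraphs.

\begin{lemma}\label{lem:rotation}
Let $\cP$ be a path decomposition of a multigraph $M$, and let $w\in V(M)$. For $y\ne w$, let $m(y)$ be the number of edges between $y$ and $w$. Suppose that $R\subseteq V(M)\setminus\{w\}$ satisfies $\cP(a)\ge m(a)$ for all $a\in R$, and that
\begin{equation}\label{eq:count}
  \sum_{a\in R}\bigl(\cP(a)-m(a)\bigr)\;>\;\sum_{y\ne w}\max\{0,\,m(y)-\cP(y)\}.
\end{equation}
Then $\cP$ extends from some $a\in R$ to $w$. Moreover, the new decomposition can be chosen so that each of its paths contains all the vertices of some path of $\cP$.
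\end{lemma}

\begin{proof}[Proof, following~\cite{Lovasz,Fan05}]
For each $y\ne w$, match $\min\{m(y),\cP(y)\}$ of the edges between $y$ and $w$ to distinct ends at $y$. The left side of~\eqref{eq:count} counts the unmatched ends at vertices of $R$, and the right side counts the unmatched edges at $w$.

Define a digraph $D$ whose nodes are the edges at $w$ and the ends that do not lie at $w$. Draw an arc from each matched edge to the end it is matched with. If a node $\varepsilon$ is an end of a path $P$ that contains $w$, draw an arc from $\varepsilon$ to the edge by which $P$, followed from $\varepsilon$, enters $w$. An edge at $w$ lies in exactly one path, and only one end of that path lies on its side of $w$. Hence all indegrees and outdegrees in $D$ are at most one.

Unmatched ends have indegree zero, so the maximal directed paths of $D$ that start at them are pairwise disjoint and stop at nodes of outdegree zero. Such a node is either an unmatched edge or an end of a path that avoids $w$. By~\eqref{eq:count}, there is therefore a directed path
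\[
  \varepsilon_0,\ e_1,\ \varepsilon_1,\ \dots,\ e_r,\ \varepsilon_r \qquad (r\ge0)
\]
in $D$ such that $\varepsilon_0$ lies at a vertex of $R$ and $\varepsilon_r$ is an end of a path that avoids $w$. Let $y_i$ be the vertex at which $\varepsilon_i$ lies, and let $e_0$ be a new edge between $y_0$ and $w$. Thus $e_i$ joins $y_i$ to $w$ for $0\le i\le r$.

For each $i<r$, let $P$ be the path to which $\varepsilon_i$ belongs, and replace $e_{i+1}$ by $e_i$ in $P$. The component of $P-w$ that contains $y_i$ runs from $y_i$ to $y_{i+1}$. It was attached to $w$ at $y_{i+1}$ and is now attached at $y_i$. So we obtain a path on the same vertices, and one end has moved from $y_i$ to $y_{i+1}$. Different values of $i$ concern different paths or different sides of $w$ in the same path, so all these replacements can be made together. Finally, append $e_r$ at the end $\varepsilon_r$. The path in question avoids $w$ and has not been changed, so it remains a path, and one end moves from $y_r$ to $w$.

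Each of $e_0,\dots,e_r$ is now used exactly once, and no path has lost a vertex. The net effect on the ends is that $y_0$ has lost one and $w$ has gained one.
\end{proof}

\medskip
\noindent\textbf{Reopening the paths at a vertex.}
The next lemma is the heart of the proof. In contrast with Lemma~\ref{lem:rotation}, it does not require any path to end at a neighbor of either endpoint of the new edge.

\begin{lemma}\label{lem:reopen}
Let $\cP$ be a path decomposition of a graph $G$, and let $v$ and $x$ be distinct nonadjacent vertices. If
\begin{equation}\label{eq:reopen}
  \cP(v)>\cP(x)+|N(x)\setminus N(v)|,
\end{equation}
then $\cP$ extends from $v$ to $x$.
\end{lemma}

\begin{proof}
Set aside the paths that avoid $v$, together with their edges. This changes neither $\cP(v)$ nor $N(v)$, and it does not increase the right side of~\eqref{eq:reopen}. These paths can be put back afterwards, so we may assume that every path of $\cP$ contains $v$.

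Let $G^+$ be the multigraph obtained from $G$ by adding a vertex $z$ and joining it to each vertex $y$ by $\cP(y)$ edges. Joining both ends of every path to $z$ turns $\cP$ into a decomposition of $G^+$ into cycles, all of which contain $v$ and $z$. (A one-vertex path becomes a cycle of length two.) Deleting $v$ from each cycle gives a path decomposition $\cP^*$ of $M=G^+-v$ in which every path contains $z$. The number of ends of $\cP^*$ at a vertex is the number of edges joining that vertex to $v$ in $G^+$. Hence
\[
  \cP^*(y)=
  \begin{cases}
    \cP(v) & \text{if } y=z,\\
    1 & \text{if } y\in N_G(v),\\
    0 & \text{otherwise.}
  \end{cases}
\]

We apply Lemma~\ref{lem:rotation} to $M$ and $\cP^*$, with $w=x$ and $R=\{z\}$. Here $m(z)=\cP(x)<\cP^*(z)$, while $m(y)=1$ for $y\in N_G(x)$ and $m(y)=0$ for every other $y$. The two sides of~\eqref{eq:count} are thus $\cP(v)-\cP(x)$ and $|N_G(x)\setminus N_G(v)|$, and~\eqref{eq:count} follows from~\eqref{eq:reopen}. We obtain a path decomposition of $M+zx$ with $\cP(v)-1$ ends at $z$, one end at each vertex of $N_G(v)\cup\{x\}$, and no other ends. By the last assertion of Lemma~\ref{lem:rotation}, every path of this decomposition contains $z$.

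Now join both ends of every path to $v$. The resulting cycles all contain $v$ and $z$. They decompose the multigraph obtained from $G^+$ by adding the edges $vx$ and $zx$ and removing one edge between $v$ and $z$. Deleting $z$ from each cycle therefore gives a path decomposition of $G+vx$. Its number of ends at a vertex is the number of edges that joined this vertex to $z$. That number is $\cP(v)-1$ at $v$, is $\cP(x)+1$ at $x$, and is $\cP(y)$ at any other vertex $y$.
\end{proof}

\medskip
\noindent\textbf{Restoring a star.}
We use the two lemmas in opposite directions. Lemma~\ref{lem:rotation} adds some of the missing edges at $v$ and gathers ends there, as in~\cite{Fan05}. Lemma~\ref{lem:reopen} then spends these ends on the remaining edges.

\begin{lemma}\label{lem:star}
Let $v$ be a vertex of a graph $G$, let $A$ be the set of even neighbors of $v$, and let $G'=G-\{va: a\in A\}$. Let $b\ge0$ be an integer such that $|N_G(a)\setminus N_G[v]|\le b$ for all $a\in A$. Suppose that $G'$ has a path decomposition $\cP_0$ such that either
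\begin{enumerate}
  \item[(i)] $\cP_0(v)\ge b+1$, or
  \item[(ii)] $\cP_0(v)=b$ and $d_G(v)\not\equiv b \pmod 2$.
\end{enumerate}
Then $\pn(G)\le|\cP_0|$.
\end{lemma}

\begin{proof}
Starting from $G'$ and $\cP_0$, we restore the edges between $v$ and $A$ one at a time, without changing the size of the decomposition. At any moment, $\cP$ denotes the current decomposition, and $X$ denotes the set of vertices $x\in A$ for which $vx$ is still missing. Each $x\in X$ has current degree $d_G(x)-1$, so $\cP(x)$ is odd. In particular, $\cP(x)\ge1$.

In the first phase we extend only from vertices of $X$ to $v$. Throughout this phase,
\[
  \cP(v)=\cP_0(v)+|A\setminus X|.
\]
Every vertex of $N_G(v)$ is odd in $G'$, and so starts with at least one end. Hence a current neighbor of $v$ with no end must lie in $A\setminus X$. It follows that Lemma~\ref{lem:rotation} applies with $w=v$ and $R=X$ whenever $\sum_{x\in X}\cP(x)>|A\setminus X|$. We apply it for as long as this inequality holds. Each application removes a vertex from $X$, so the phase terminates, and then
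\[
  \sigma:=\cP(v)-\sum_{x\in X}\cP(x)\;\ge\;\cP_0(v).
\]
Since $\cP(v)\equiv d_G(v)-|X| \pmod 2$ and each term of the sum is odd, we also have $\sigma\equiv d_G(v)\pmod 2$. Under either (i) or (ii), we conclude that $\sigma\ge b+1$.

In the second phase we extend from $v$ to the vertices of $X$, maintaining the inequality $\sigma\ge b+1$. Let $x\in X$. A current neighbor of $x$ that is not a current neighbor of $v$ lies in $X\setminus\{x\}$ or in $N_G(x)\setminus N_G[v]$. Thus $|N(x)\setminus N(v)|\le |X|-1+b$ in the current graph, and
\[
  \cP(v)=\sigma+\sum_{y\in X}\cP(y)\;\ge\; (b+1)+\cP(x)+(|X|-1)\;>\;\cP(x)+|N(x)\setminus N(v)|.
\]
By Lemma~\ref{lem:reopen}, $\cP$ extends from $v$ to $x$. This lowers $\cP(v)$ by one. It also removes a positive term from $\sum_{y\in X}\cP(y)$ and leaves the other terms unchanged, so $\sigma$ does not decrease. We may therefore continue until $X$ is empty, at which point $\cP$ is a path decomposition of $G$ of size $|\cP_0|$.
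\end{proof}

The initial decomposition comes from the following classical result, which is the only one we use without proof.

\begin{theorem}[\cite{Lovasz}]\label{thm:lovasz}
Every graph $H$ with at most one even vertex has a path decomposition of size $\lfloor |V(H)|/2\rfloor$.
\end{theorem}

Such a graph has exactly $2\lfloor |V(H)|/2\rfloor$ odd vertices. The decomposition therefore has exactly one end at each odd vertex, and no other ends.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:local}]
For Theorem~\ref{thm:main}, let $v$ be a vertex of maximum degree, and for Theorem~\ref{thm:local}, let $v$ be the given vertex. In both cases at most one even vertex lies outside $N[v]$. Hence the graph $G'$ defined in Lemma~\ref{lem:star} has at most one even vertex other than $v$.

If $v$ is odd in $G'$, we apply Theorem~\ref{thm:lovasz} to $G'$. If $v$ is even in $G'$, we attach a new leaf to $v$, apply Theorem~\ref{thm:lovasz}, and delete the leaf from its path. Either way, we obtain a path decomposition of $G'$ with at most two ends at $v$ and at most one end at every other vertex. Its size is at most $\lfloor (n+1)/2\rfloor=\lceil n/2\rceil$. Given an integer $k\ge\lceil n/2\rceil$, we add copies of the one-vertex path $v$ to obtain a path decomposition $\cP_0$ of $G'$ of size exactly $k$. Counting ends gives
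\begin{equation}\label{eq:ends}
  \cP_0(v)\ge 2k-(n-1).
\end{equation}

For Theorem~\ref{thm:local}, take $k=\lceil (n+b)/2\rceil$. Then $\cP_0(v)\ge b+1$ by~\eqref{eq:ends}, and Lemma~\ref{lem:star} gives $\pn(G)\le k$. With $b=0$, this also proves Theorem~\ref{thm:main} when $d_G(v)=n-1$.

It remains to treat the case $d_G(v)=n-2$. Only one vertex lies outside $N[v]$, so we may take $b=1$ in Lemma~\ref{lem:star}. Let $k=\lceil n/2\rceil$. If $n$ is odd, then $\cP_0(v)\ge2$ by~\eqref{eq:ends}, so (i) holds. If $n$ is even, then $\cP_0(v)\ge1$ and $d_G(v)$ is even, so (i) or (ii) holds. In both cases $\pn(G)\le\lceil n/2\rceil$.
\end{proof}

\subsection*{Discussion and further work}

The strict inequality in Lemma~\ref{lem:reopen} is necessary. The paths $vpqxy$ and $vqypx$ decompose $K_5-\{vx,vy\}$ and give equality in~\eqref{eq:reopen}. Adding $vx$ produces an odd semi-clique, which needs three paths. For Problem~\ref{prob:b}, it therefore seems more promising to choose the initial decomposition so that the first phase of Lemma~\ref{lem:star} gathers more ends at $v$.

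Lemmas~\ref{lem:reopen} and~\ref{lem:star} make no assumption on the maximum degree, so they are also available as reductions in arbitrary graphs. For instance, suppose that $v$ is odd and that $N[a]\subseteq N[v]$ for every even neighbor $a$ of $v$. With $b=0$, every path decomposition of $G'$ satisfies (i) or (ii). Hence $\pn(G)\le\pn(G')$, however many even vertices lie elsewhere.

When $n$ is odd and $G$ has a universal vertex, Theorem~\ref{thm:main} leaves two possible values for $\pn(G)$, namely $(n-1)/2$ and $(n+1)/2$. A positive answer to the question of Bonamy and Perrett would mean that only odd semi-cliques take the larger one. We have not been able to prove this.

Finally, we do not settle the question from~\cite{BBDNS} of whether $2n$ paths always suffice to separate the edges of a graph. The exchanges used here control where paths end, but not which edges lie on a common path. An application to separation would need control of both.

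\end{document}
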